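\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\hUi}{\widehat{\mathbf U}^\imath}
\newcommand{\ff}{\mathbf f}
\newcommand{\fs}{{}^\sigma\mathbf f[J]}
\newcommand{\TT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bC}{\mathbf C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
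\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}

\begin{document}

\title[Dual canonical bases via a parabolic projection]{Dual canonical bases for
iquantum groups via a parabolic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 20G42}
\keywords{iquantum groups, dual canonical bases, braid group symmetries, Letzter map}

\begin{abstract}
Chen, Lu, Pan, Ruan and Wang constructed a dual canonical basis for every quasi-split
universal iquantum group of finite type, proved that the ibraid group preserves it, and
matched it in diagonal type with the double canonical basis of Berenstein and Greenstein.
We give shorter proofs of these theorems. The main tool is a projection of the Drinfeld
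double which commutes with both ingredients of an ibraid symmetry: Lusztig's symmetry and
conjugation by the rank one quasi K-matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dual canonical basis $\bC$ of Lusztig's algebra $\ff$ has been extended to the Drinfeld
double $\tU$ in two ways. Qin \cite{Qin16} used quiver varieties in type ADE. Berenstein and
Greenstein \cite{BG17a} passed through two Heisenberg doubles and obtained two bases. They
conjectured that these agree and are stable under the braid group.

The algebra $\tU$ is the diagonal example of a quasi-split universal iquantum group $\tUi$
\cite{LW22}, and such algebras carry ibraid symmetries $\TT_i$ \cite{WZ23,Z23}. For most
diagrams of type ADE, Lu and Wang \cite{LW21} constructed a dual canonical basis of $\tUi$,
and Lu and Pan \cite{LP25} proved its braid invariance with Hall algebras. Chen, Lu, Pan,
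Ruan and Wang \cite{C2} then treated all finite types. They used the linear embedding
$\iota:\ff\to\tUi$ provided by the iHopf algebras of \cite{C1}.

Our purpose is to give simpler proofs of the four main theorems of \cite{C2}, which we now
state with the same lettering. The notation is set up in Section~\ref{sec:pre}. The first
theorem holds in Kac--Moody generality. In it, $J=\{i,\tau i\}$ is an orbit of finite type,
$r$ is the longest element of its Weyl group, $|x|$ is the weight of $x$, and
$u\mapsto u^*$ is the diagram automorphism of $\ff_J$ induced by $-r\tau$.

\begin{alphatheorem}\label{A}
Let $u\in\ff_J$ and $x\in\ff$ be homogeneous, and put $n=-\frac12(|u|+\tau|u|,|x|)$.
\begin{enumerate}
\item[(i)] If $x\in\fs$, then $\TT_i^{-1}\iota(x)=\iota(T_r^{-1}x)$.
\item[(ii)] If $x\in\fs$, then
$\TT_i^{-1}\iota(xu)=v^{n}\,\K_{|u^*|}^{-1}\diamond\iota\big(u^*\,T_r^{-1}(x)\big)$.
\item[(iii)] If $x\in\ff[J]$, then
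$\TT_i\,\iota(ux)=v^{n}\,\K_{r|u|}\diamond\iota\big(T_r(x)\,u^*\big)$.
\end{enumerate}
\end{alphatheorem}

Most of the work in \cite{C2} goes into this theorem. The proof there starts from root
vector formulas, established in \cite{C1} separately for the three values of
$c_{i,\tau i}$. It extends them from generators to products by several inductions on leading
terms in the triangular decomposition of $\tU$. We keep the idea of looking at Cartan factors
in that decomposition, and turn it into a single projection $p_J$. This projection commutes
with $T_r$ and with the quasi K-matrix, and it sends $\iota(x)$ to $x$ for $x\in\fs$.
Part (i) follows for all $x$ at once, and (ii) is then a cancellation among three terms.
We need no formula for $\TT_i(B_k)$ with $k\notin J$, no generating set of $\fs$, and no
distinction of cases.

The projection is a variant of the Letzter map \cite{Let19}. It is modelled on the
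projections used by Kolb and Yakimov \cite{KY20,KY21,KY26} in their star product approach to
quantum symmetric pairs. Their parabolic subset consists of the black nodes of a Satake
diagram, whereas ours is an orbit of white nodes.

The other three theorems concern finite type. Put $M_{\alpha,y}=\K_\alpha\diamond\iota(y)$.
Write $(\alpha,b)\prec(\beta,b')$ if $0\ne\beta-\alpha\in\N^\I$ and
$|M_{\alpha,b}|=|M_{\beta,b'}|$.

\begin{alphatheorem}\label{B}
For $\alpha\in\Z^\I$ and $b\in\bC$ there is exactly one bar-invariant element
\[
C_{\alpha,b}\in M_{\alpha,b}+\sum_{(\alpha,b)\prec(\beta,b')}v^{-1}\Z[v^{-1}]\,M_{\beta,b'},
\]
and $C_{\alpha,b}=\K_\alpha\diamond C_{0,b}$. These elements form a basis of $\tUi$, and
those with $\alpha\in\N^\I$ form a basis of $\hUi$. A dual PBW basis used in place of $\bC$
gives the same elements.
\end{alphatheorem}

\begin{alphatheorem}\label{C}
The basis $\{C_{\alpha,b}\}$ of $\tUi$ is permuted by every $\TT_i$. Moreover
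$\sigma^\imath(C_{\alpha,b})=C_{\tau\alpha,\sigma b}$ and
$\tau(C_{\alpha,b})=C_{\tau\alpha,\tau b}$.
\end{alphatheorem}

Here the outline is that of \cite{LP25,C2}: rotate a reduced word, reduce integrality to root
vectors, and apply Lusztig's lemma. We work with a twisted product in which half-integral
powers of $v$ do not occur, so no parity computation is needed. A divisibility argument
replaces the integrality of the Hopf pairing. Rescaled $q$-commutators and braid symmetries
were used earlier in the study of integral forms by Song and Zhang \cite{SZ25}.

\begin{alphatheorem}\label{D}
In diagonal type, $\{C_{\alpha,b}\}$ equals both double canonical bases of Berenstein and
Greenstein. It is permuted by Lusztig's symmetries $T_i$, by the Chevalley involution
$\omega$, and by the anti-involution $\sigma$.
\end{alphatheorem}

The comparison of bases, an induction in \cite{C2}, comes down to applying the bar involution
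to the condition that defines the Berenstein--Greenstein elements.

Besides standard facts on quantum groups (\S\ref{ss:qg} and \S\ref{ss:f}), we quote the
results that define the objects in these theorems: the existence of $\iota$, $\sigma^\imath$
and $\TT_i$, and of the Berenstein--Greenstein bases. They are inputs to \cite{C2} as well.
No result proved in \cite{C2} is used.

Section~\ref{sec:pre} collects the background. Theorem~\ref{A} is proved in
Section~\ref{sec:braid}, Theorems~\ref{B} and~\ref{C} in Section~\ref{sec:dcb}, and
Theorem~\ref{D} in Section~\ref{sec:double}.

\section{Quantum groups and iquantum groups}\label{sec:pre}

\subsection{Quantum groups}\label{ss:qg}
Let $(c_{ij})_{i,j\in\I}$ be a symmetrizable generalized Cartan matrix, with symmetric form
$(\alpha_i,\alpha_j)=d_ic_{ij}$ on the root lattice $\Z^\I$. Put $v_i=v^{d_i}$ and
$z_i=v_i-v_i^{-1}$. The $\Q(v^{1/2})$-algebra $\hU$ has generators $E_i,F_i$ and commuting
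generators $K_i,K_i'$. The $E_i$ and the $F_i$ satisfy the quantum Serre relations, and
\[
[F_i,E_j]=\delta_{ij}z_i(K_i-K_i'),\qquad K_iE_j=v^{(\alpha_i,\alpha_j)}E_jK_i,\qquad
K_iF_j=v^{-(\alpha_i,\alpha_j)}F_jK_i .
\]
The last two relations hold for $K_i'$ with opposite exponents. Inverting the $K_i,K_i'$
gives $\tU=\U^+\otimes\tU^0\otimes\U^-$. Until Section~\ref{sec:double} we identify $\ff$
with $\U^-$, and write $\vt_i=F_i$. For $J\subseteq\I$, the subalgebras
$\ff_J,\U_J^+,\tU_J$ are those generated by the generators indexed by $J$.

The bar involution is the anti-involution which inverts $v^{1/2}$ and fixes all generators.
The linear anti-involution $\sigma$ fixes $E_i,F_i$ and exchanges $K_i,K_i'$. The involution
$\omega$ exchanges $E_i$ with $F_i$ and $K_i$ with $K_i'$.

We grade $\tU$ by the \emph{weights} $|F_i|=|K_i|=|K_i'|=\alpha_i$ and $|E_i|=0$. Formulas
involving weights are stated for homogeneous elements and extended linearly. Define an
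associative product by
\[
a\odot b=v^{\frac12(|a|,|b|)}ab .
\]
Let $D_j^R$ be the operator on $\ff$ with $D_j^R\vt_k=\delta_{jk}$ and
\[
D_j^R(x\odot y)=D_j^R(x)\odot y+v^{(\alpha_j,|x|)}\,x\odot D_j^R(y),
\]
and let $D_j^L=\sigma D_j^R\sigma$. On $y$, these are $v^{-\frac12(\alpha_j,|y|-\alpha_j)}$
times Lusztig's operators ${}_jr$ and $r_j$. Each $D^R_j$ commutes with each $D_k^L$, and
\cite[3.1.6]{Lus93} reads
\begin{equation}\label{eq:comm}
yE_j-E_jy=z_j\,v^{\frac12(\alpha_j,|y|-\alpha_j)}\big(K_j\,D_j^R(y)-D_j^L(y)\,K_j'\big)
\qquad(y\in\ff).
\end{equation}

We normalize Lusztig's symmetries as in \cite{C2}; see also \cite[\S5]{BG17a}. Thus
$T_i(K_\mu)=K_{s_i\mu}$, $T_i(F_i)=v_i^{-1}E_iK_i^{-1}$,
\[
T_i(F_k)=z_i^{c_{ik}}\sum_{a+b=-c_{ik}}(-1)^av_i^{-a-c_{ik}/2}F_i^{(b)}F_kF_i^{(a)}
\qquad(k\ne i),
\]
and $T_i$ commutes with $\omega$. The $T_i$ commute with the bar involution, act on weights
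by $s_i$, and satisfy $T_i^{-1}=\sigma T_i\sigma$ and the braid relations. If
$w\alpha_j=\alpha_k$, then $T_wF_j=F_k$ and $T_wE_j=E_k$ (cf.\ \cite[8.20]{Jan96}).

For $J$ of finite type with longest element $r$, put $\fs=\ff\cap T_r(\ff)$ and
$\ff[J]=\ff\cap T_r^{-1}(\ff)$.

\begin{proposition}[{\cite[38.1.6]{Lus93}, \cite[\S1]{Kim17}, \cite[\S2]{KY21}}]\label{prop:N}
We have $\fs=\bigcap_{j\in J}\ker D_j^L$ and $\ff[J]=\bigcap_{j\in J}\ker D_j^R$.
Multiplication $\ff_J\otimes\fs\to\ff$ is bijective.
\end{proposition}

In particular, every $D_k^R$ preserves $\fs$, and every $D_k^L$ preserves $\ff[J]$.

\subsection{iQuantum groups}
Let $\tau$ be an involution of $\I$ preserving the form. The algebra $\hUi\subseteq\hU$ is
generated by
\[
B_i=F_i+v^{-\frac12(\alpha_i,\alpha_{\tau i})}E_{\tau i}K_i',\qquad
\K_i=K_iK_{\tau i}'\qquad(i\in\I),
\]
and $\tUi$ is obtained by inverting the $\K_i$. Put $\K_\alpha=K_\alpha K'_{\tau\alpha}$.
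Then $|B_i|=\alpha_i$ and $|\K_\alpha|=\alpha+\tau\alpha$. The generators are bar-invariant,
so the bar involution restricts to $\tUi$. So does the diagram automorphism $\tau$. There is
also a linear anti-involution $\sigma^\imath$ of $\tUi$ which fixes each $B_i$ and sends
$\K_i$ to $\K_{\tau i}$ \cite{WZ23}.

Our embedding is that of \cite{C2} followed by the automorphism which fixes $F_i$ and
multiplies $E_i,K_i,K_i'$ by $v^{-\frac14(\alpha_i,\alpha_{\tau i})}$. The elements $B_i$
and $\K_i$ correspond to those with the same names there. This change absorbs the rescaling
of $T_r$ which appears in \cite{C2}.

For $a$ in $\tUi$ or in $\ff$ we have $\K_\alpha a=v^{(\tau\alpha-\alpha,|a|)}a\K_\alpha$.
The rule
\[
\K_\alpha\diamond a=v^{\frac12(\alpha-\tau\alpha,|a|)}\K_\alpha a
\]
defines an action of $\Z^\I$ on $\tUi$ which commutes with the bar involution. It satisfies
\begin{equation}\label{eq:diamond}
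(\K_\alpha\diamond a)\odot b=v^{(\tau\alpha,|b|)}\K_\alpha\diamond(a\odot b),\qquad
a\odot(\K_\alpha\diamond b)=v^{(\alpha,|a|)}\K_\alpha\diamond(a\odot b).
\end{equation}

\begin{proposition}[{\cite[Theorem 4.4, Lemma 4.5]{C1}; cf.\ \cite{KY20}}]\label{prop:iota}
There is an injective, weight-preserving linear map $\iota:\ff\to\hUi$ with $\iota(1)=1$
such that $\hUi=\bigoplus_{\alpha\in\N^\I}\K_\alpha\iota(\ff)$,
$\tUi=\bigoplus_{\alpha\in\Z^\I}\K_\alpha\iota(\ff)$, and
\begin{align}
\iota(y)\odot B_j&=\iota(y\odot\vt_j)+z_j\,\K_{\tau j}\diamond\iota(D^R_{\tau j}y),
\label{eq:R}\\
B_j\odot\iota(y)&=\iota(\vt_j\odot y)+z_j\,\K_{j}\diamond\iota(D^L_{\tau j}y).
\label{eq:L}
\end{align}
\end{proposition}

These two formulas are the definition of the iHopf product when one factor is a generator,
rewritten in terms of $\odot$. The first one determines $\iota$.

\subsection{Relative braid symmetries}\label{ss:rel}
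Let $J=\{i,\tau i\}$ be of finite type, that is, $c_{i,\tau i}\in\{2,0,-1\}$. Let $r=r_i$ be
the longest element of its Weyl group; it commutes with $\tau$. For $j\in J$ define
$j^*\in J$ by $\alpha_{j^*}=-r\alpha_{\tau j}$, and let $u\mapsto u^*$ be the automorphism
$\vt_j\mapsto\vt_{j^*}$ of $\ff_J$. (It is denoted $\tau\tau_i$ in \cite{C2}.)

Give $E_j$ degree $1$, $F_j$ degree $-1$, and $\tU^0$ degree $0$. Identities involving
$\Upsilon$ below hold in the algebra of formal sums of elements of $\tU$ whose degrees are
bounded below.

\begin{theorem}[\cite{WZ23,Z23}]\label{thm:WZ}
There is a unique series $\Upsilon=1+\sum_{n>0}\Upsilon_n$, with $\Upsilon_n\in\U_J^+$ of
degree $n$, which commutes with all $\K_\alpha$ and satisfies
$B_j\Upsilon=\Upsilon\sigma(B_j)$ for $j\in J$. There is an automorphism $\TT_i$ of $\tUi$
such that
\begin{equation}\label{eq:def}
\TT_i^{-1}(a)=\Upsilon\,T_r^{-1}(a)\,\Upsilon^{-1}\qquad(a\in\tUi).
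\end{equation}
\end{theorem}

We abbreviate $S=T_r^{-1}$ and $\bS=\TT_i^{-1}$. Let $j\in J$ and $k=j^*$. Writing
$r=s_{\tau j}w$ with $w\alpha_k=\alpha_{\tau j}$, and likewise for $s_j$, we get
\begin{equation}\label{eq:SE}
S(E_{\tau j})=v_jF_kK_k^{-1},\qquad S(F_j)=v_j^{-1}(K'_{\tau k})^{-1}E_{\tau k}.
\end{equation}
The following properties are known \cite{WZ23,C1}, and are quickly checked in our
normalization.

\begin{lemma}\label{lem:S}
The map $\bS$ respects $\odot$ and commutes with the bar involution. We have
$\bS(\K_\alpha\diamond a)=\K_{r\alpha}\diamond\bS(a)$, and
$\bS(B_j)=\K_{j^*}^{-1}\diamond B_{j^*}$ for $j\in J$.
\end{lemma}

\begin{proof}
Since $\Upsilon$ has weight $0$ and commutes with $\K_{r\alpha}$, we have
$|\bS a|=r|a|$ and $\bS\K_\alpha=\K_{r\alpha}$. This gives the claims on $\odot$ and
$\diamond$. By \eqref{eq:SE},
$S(B_j)=v^{-\frac12(\alpha_k-\alpha_{\tau k},\alpha_k)}\K_k^{-1}\sigma(B_k)$ with $k=j^*$,
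and conjugation by $\Upsilon$ replaces $\sigma(B_k)$ by $B_k$. Finally, $B_j$ and
$\sigma(B_j)$ are bar-invariant, so $\ov\Upsilon{}^{-1}$ has the properties that
characterize $\Upsilon$. Hence $\ov\Upsilon=\Upsilon^{-1}$, and \eqref{eq:def} gives
$\ov{\bS a}=\bS\ov a$.
\end{proof}

\section{iBraid symmetries via a parabolic projection}\label{sec:braid}

\subsection{The projections}
In this subsection $J$ is any $\tau$-stable subset of $\I$. The elements $\K_\alpha K'_\beta$
with $\alpha,\beta\in\Z^\I$ form a basis of $\tU^0$. Hence
\[
\tU=\bigoplus_{\gamma\in\Z^{\I\setminus J}}\tU^{(\gamma)},\qquad
\tU^{(\gamma)}=\sum_{\alpha\in\Z^\I,\ \beta\in\gamma+\Z^J}\U^+\,\K_\alpha K'_\beta\,\U^- .
\]
Let $p_J$ be the projection onto $\tU^{(0)}$, and put $p=p_\emptyset$. Then $p\,p_J=p$.
These maps commute with left multiplication by $\U^+$ and by $\K_\alpha$, and with right
multiplication by $\U^-$. They preserve weights and degrees, so they extend to formal sums.

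\begin{lemma}\label{lem:equiv}
The map $p_J$ is a homomorphism of $\tU_J$-bimodules, and it commutes with $T_j^{\pm1}$ for
$j\in J$.
\end{lemma}

\begin{proof}
By the defining relations, $\U^+\tU_J$ and $\tU_J\U^-$ are subalgebras. Since
$K_j=\K_j(K'_{\tau j})^{-1}$, we have
\[
\tU^{(\gamma)}=\sum_\alpha(\U^+\tU_J)\,\K_\alpha K'_\gamma\,(\tU_J\U^-).
\]
So $\tU^{(\gamma)}$ is a $\tU_J$-bimodule. The automorphisms $T_j^{\pm1}$ preserve both
subalgebras, as one sees on generators, and they multiply $\K_\alpha K'_\gamma$ by an element
of $\tU_J$. So they preserve each $\tU^{(\gamma)}$.
\end{proof}

For $y\in\ff$ and $k\in\I$, formula \eqref{eq:comm} gives
\begin{equation}\label{eq:yB}
y\odot B_k=y\odot\vt_k+z_k\,\K_{\tau k}\diamond D^R_{\tau k}y
+v^{-(\alpha_k,|y|)}(B_k-F_k)\odot y-\xi\,K_k'K_{\tau k}'\,D^L_{\tau k}y ,
\end{equation}
where the value of the scalar $\xi$ will not matter. If $k\notin J$, then $p_J$ fixes the
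first two terms and kills the last two.

\begin{lemma}\label{lem:letzter}
\begin{enumerate}
\item For $a\in\tUi$ and $k\in\I$, we have $p_J(aB_k)=p_J\big(p_J(a)B_k\big)$.
\item For $y\in\ff$, we have $p\,\iota(y)=y$. In particular, $p$ is injective on $\tUi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:yB},
$\tU^{(\gamma)}B_k\subseteq\sum_{\delta\in\N^{\I\setminus J}}\tU^{(\gamma+\delta)}$. So
$a\in\tUi$ has components only for $\gamma\in\N^{\I\setminus J}$, and those with
$\gamma\ne0$ do not contribute to $p_J(aB_k)$. This proves (1).

For (2), use induction on the height of $|y|$. If $p\,\iota(y)=y$, then (1) and
\eqref{eq:yB} give
$p(\iota(y)\odot B_k)=y\odot\vt_k+z_k\K_{\tau k}\diamond D^R_{\tau k}y$. Comparing with
\eqref{eq:R}, we get $p\,\iota(y\odot\vt_k)=y\odot\vt_k$.
\end{proof}

\subsection{The action on $\fs$}
From now on $J=\{i,\tau i\}$ is as in \S\ref{ss:rel}.

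\begin{proposition}\label{prop:key}
For $x\in\fs$, we have $p_J\,\iota(x)=x$.
\end{proposition}

\begin{proof}
Let $A$ be the algebra generated by all $\K_\alpha$ and the $B_j$ with $j\in J$. By
\eqref{eq:R}, $A=\sum_\alpha\K_\alpha\iota(\ff_J)$. Put $Q=A\cdot\fs\subseteq\tU^{(0)}$.

We claim that $p_J(y\odot B_k)\in Q$ for all $y\in\fs$ and $k\in\I$. The second term of
\eqref{eq:yB} lies in $Q$, because $D^R_{\tau k}$ preserves $\fs$. If $k\notin J$, then
$y\odot\vt_k\in\fs$ and $p_J$ kills the last two terms. If $k\in J$, then the last term is
zero, and the first and third add up to
\[
\big(y\odot\vt_k-v^{-(\alpha_k,|y|)}\vt_k\odot y\big)+v^{-(\alpha_k,|y|)}B_k\odot y .
\]
The bracket is killed by $D_j^L$ for every $j\in J$, so it lies in $\fs$. Also
$B_k\odot y\in Q$. This proves the claim.

As $p_J$ is left $A$-linear, the claim and Lemma~\ref{lem:letzter}(1) give
$p_J(\tUi)\subseteq Q$, by induction on the length of a monomial in the $B_k$. Next,
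$p(\K_\alpha\iota(u)y)=\K_\alpha uy$ for $u\in\ff_J$ and $y\in\fs$, so $p$ is injective on
$Q$ by Proposition~\ref{prop:N}. The two elements $p_J\iota(x)$ and $x$ of $Q$ both have
image $x$ under $p$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Put $y=Sx\in\ff[J]$. By \eqref{eq:def}, Lemma~\ref{lem:equiv} and
Proposition~\ref{prop:key},
\[
p_J\big(\bS\,\iota(x)\big)=\Upsilon\,S\big(p_J\iota(x)\big)\,\Upsilon^{-1}
=\Upsilon\,y\,\Upsilon^{-1}.
\]
For $j\in J$ and any $y'\in\ff[J]$, formula \eqref{eq:comm} shows that
$y'E_j\in E_jy'+K_j'\,\ff[J]$. By iteration,
\[
ye\in ey+\sum_{0\ne\beta\in\N^J}\U^+K'_\beta\,\ff[J]\qquad(e\in\U_J^+),
\]
so that $p(ye)=ey$. Therefore
\[
p\big(\bS\,\iota(x)\big)=\Upsilon\,p(y\Upsilon^{-1})=\Upsilon\Upsilon^{-1}y=y=p\,\iota(y).
\]
Since $p$ is injective on $\tUi$, we conclude that $\bS\,\iota(x)=\iota(y)$.
\end{proof}

\subsection{The action on all of $\ff$}

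\begin{proof}[Proof of Theorem~\ref{A}(ii) and (iii)]
Since $(|u^*|,|Sx|)=-(\tau|u|,|x|)$, part (ii) says that
\begin{equation}\label{eq:Aii}
\bS\,\iota(x\odot u)=\K_{|u^*|}^{-1}\diamond\iota(u^*\odot Sx)\qquad(x\in\fs,\ u\in\ff_J).
\end{equation}
Part (iii) follows by substituting $T_rx$ for $x$ and $u^*$ for $u$, and applying $\TT_i$.

Fix $j\in J$ and $x\in\fs$. Put $k=j^*$, $y=Sx$ and
$t=v^{(\alpha_{\tau j},|x|)}=v^{-(\alpha_k,|y|)}$. By \eqref{eq:comm},
\[
xE_{\tau j}-E_{\tau j}x=z_jv_j^{-1}t^{1/2}K_{\tau j}D^R_{\tau j}x .
\]
Apply $S$, using \eqref{eq:SE}, and multiply on the left by $v_jK_k$. This gives
$t\,yF_k-F_ky=z_jt^{1/2}S(D^R_{\tau j}x)$, that is,
\begin{equation}\label{eq:SD}
z_j\,S(D^R_{\tau j}x)=t\,y\odot\vt_k-\vt_k\odot y .
\end{equation}

We prove \eqref{eq:Aii} for all $x$ by induction on the height of $|u|$. The case $u=1$ is
part (i). By \eqref{eq:R},
\[
\iota(x\odot u\odot\vt_j)=\iota(x\odot u)\odot B_j
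-z_j\,\K_{\tau j}\diamond\iota(D^R_{\tau j}x\odot u)
-z_jt\,\K_{\tau j}\diamond\iota(x\odot D^R_{\tau j}u).
\]
Apply $\bS$, and put $H=\K^{-1}_{|u^*|+\alpha_k}$. By Lemma~\ref{lem:S}, the induction
hypothesis and \eqref{eq:diamond}, the first term on the right becomes
\[
\big(\K_{|u^*|}^{-1}\diamond\iota(u^*\odot y)\big)\odot\big(\K_k^{-1}\diamond B_k\big)
=t\,H\diamond\big(\iota(u^*\odot y)\odot B_k\big).
\]
We expand this by \eqref{eq:R}, using $D^R_{\tau k}y=0$. For the other two terms we use the
induction hypothesis, $r\alpha_{\tau j}=-\alpha_k$, \eqref{eq:SD} and
$(D^R_{\tau j}u)^*=D^R_{\tau k}u^*$. The images of the three terms are then
\begin{align*}
&t\,H\diamond\iota(u^*\odot y\odot\vt_k)
 +z_jt\,(H\K_{\tau k})\diamond\iota(D^R_{\tau k}u^*\odot y),\\
&{-t}\,H\diamond\iota(u^*\odot y\odot\vt_k)+H\diamond\iota(u^*\odot\vt_k\odot y),\\
&{-z_jt}\,(H\K_{\tau k})\diamond\iota(D^R_{\tau k}u^*\odot y).
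\end{align*}
Their sum is $H\diamond\iota\big((u\odot\vt_j)^*\odot y\big)$, which is \eqref{eq:Aii} for
$u\odot\vt_j$.
\end{proof}

\section{The dual canonical basis of $\tUi$}\label{sec:dcb}

From here on $\I$ is of finite type, and $\cA=\Z[v,v^{-1}]$.

\subsection{Recollections on $\ff$}\label{ss:f}
Take the basis of $\ff$ dual to the canonical basis. The Chevalley generators are
$\vt_i/z_i$, and Lusztig's form is normalized so that $\vt_i$ pairs with $\vt_i/z_i$ to $1$.
Multiply the basis elements of weight $\nu=\sum\nu_i\alpha_i$ by
$v^{\frac14(\nu,\nu)-\frac12\sum\nu_id_i}$. The resulting basis $\bC$ consists of
bar-invariant elements and is stable under $\sigma$ and $\tau$; see \cite[\S3]{BG17a}.

This rescaling carries the usual product to $\odot$, and ${}_jr$ to $D_j^R$. Lusztig's
integral form is closed under the coproduct and under multiplication by the Chevalley
generators \cite[14.4.13]{Lus93}. By duality, $\ff_\cA:=\cA\bC$ is closed under $\odot$ and
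under every $D_j^R$.

A reduced word $\bi=(i_1,\dots,i_m)$ gives root vectors
$\vt_{\bi,s}=T_{i_1}^{-1}\cdots T_{i_{s-1}}^{-1}(\vt_{i_s})\in\ff$ and dual PBW monomials
\[
\vt_{\bi,\ba}=\vt_{\bi,1}^{a_1}\odot\cdots\odot\vt_{\bi,m}^{a_m}\qquad(\ba\in\N^m).
\]
If $\bi$ is a reduced word for the longest element $w_0$, these monomials form a basis of the
lattice $\Z[v^{-1}]\bC$, and this basis agrees with $\bC$ modulo $v^{-1}$
\cite[Theorem 1.1]{BG17b}; see also \cite{Kim12}.

Let $\cL\subseteq\tUi$ be the $\Z[v^{-1}]$-span of the $M_{\alpha,b}$ for $\alpha\in\Z^\I$
and $b\in\bC$. Let $\cB$ be the image of this basis in $\cL/v^{-1}\cL$, and put
$\Lambda=\cA\cL$. For any reduced word $\bi$ of $w_0$, the elements
$M_{\alpha,\vt_{\bi,\ba}}$ form another basis of $\cL$ with image $\cB$.

\subsection{Braid invariance of the lattice}
The next argument is the rotation of reduced words used in \cite{C2}.

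\begin{proposition}\label{prop:lattice}
Each $\TT_i$ maps $\cL$ onto itself and permutes $\cB$.
\end{proposition}

\begin{proof}
Write $w_0=rw$, and choose reduced words $\bj$ for $r$ and $\bk$ for $w$. For $j\in J$ the
root $w^{-1}\alpha_j=w_0r\alpha_j$ is simple, say equal to $\alpha_{j^\dagger}$. Apply $*$
and $\dagger$ to words letter by letter. Both $\bk\bj^\dagger$ and $\bj^*\bk$ are reduced
words for $w_0$. Since $T_{w^{-1}}^{-1}(\vt_{j^\dagger})=\vt_j$, their monomials are
\[
\vt_{\bk\bj^\dagger,(\bc,\ba)}=\vt_{\bk,\bc}\odot\vt_{\bj,\ba},\qquad
\vt_{\bj^*\bk,(\ba,\bc)}=(\vt_{\bj,\ba})^*\odot S(\vt_{\bk,\bc}).
\]
Here $S(\vt_{\bk,\bc})$ is itself a monomial for $\bj^*\bk$, so $\vt_{\bk,\bc}\in\fs$. By
\eqref{eq:Aii}, $\bS$ maps the basis of $\cL$ attached to $\bk\bj^\dagger$ bijectively onto
the one attached to $\bj^*\bk$.
\end{proof}

\subsection{Integrality of the bar involution}
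By \eqref{eq:R}, the linear map $\pi:\hUi\to\ff$ with
$\pi(M_{\alpha,y})=\delta_{\alpha,0}\,y$ is an algebra homomorphism. It commutes with the bar
involution, since it does so on generators.

\begin{proposition}\label{prop:bar}
The module $\Lambda$ is closed under $\odot$ and under the bar involution.
\end{proposition}

\begin{proof}
The set $\cR_0=\{a\in\tUi\mid\Lambda\odot a\subseteq\Lambda\}$ is a graded $\cA$-algebra
under $\odot$, and $\cR_0\subseteq\Lambda$ because $1\in\Lambda$. Put
$\cR=\cR_0\cap\ov{\cR_0}$. This is a bar-stable $\cA$-algebra under $\odot$, since
$\ov{a\odot b}=v^{-(|a|,|b|)}\,\ov b\odot\ov a$. It is stable under all $\TT_i^{\pm1}$ by
Lemma~\ref{lem:S} and Proposition~\ref{prop:lattice}. It suffices to show that
$\cR=\Lambda$.

\emph{Rank one.} By \eqref{eq:diamond}, $\cR$ contains all $\K_\alpha$. By \eqref{eq:R},
\begin{equation}\label{eq:mod}
M_{\alpha,y}\odot B_j\in v^{(\tau\alpha,\alpha_j)}M_{\alpha,\,y\odot\vt_j}+z_j\Lambda
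\qquad(y\in\ff_\cA),
\end{equation}
so $\cR$ contains all $B_j$. If $c_{j,\tau j}=-1$, consider
\[
e_j=T_j^{-1}(\vt_{\tau j})=\frac{v_j\,\vt_{\tau j}\odot\vt_j-\vt_j\odot\vt_{\tau j}}{z_j}
\in\ff_\cA,\qquad
G=\frac{v_j\,B_{\tau j}\odot B_j-B_j\odot B_{\tau j}}{z_j}.
\]
Applying \eqref{eq:mod} twice shows that $M_{\alpha,y}\odot z_jG$ is congruent modulo
$z_j\Lambda$ to a power of $v$ times $z_jM_{\alpha,\,y\odot e_j}$. Hence $G\in\cR_0$. As $G$
is bar-invariant, $G\in\cR$. By \eqref{eq:R}, $\iota(e_j)=G-v_j\K_{\tau j}+\K_j$, which
therefore lies in $\cR$.

\emph{Root vectors.} Suppose that $w\ne w_0$ commutes with $\tau$. Then $w\alpha_i>0$ for
some $i$, so also $w\alpha_{\tau i}>0$, and $\ell(wr_i)=\ell(w)+\ell(r_i)$. Thus $w_0$ has a
reduced word $\bi$ obtained by concatenating reduced words of elements
$r_{i_1},\dots,r_{i_m}$. Each root vector for $\bi$ has the form
$T_{r_{i_1}}^{-1}\cdots T_{r_{i_s}}^{-1}(e)$, where $e$ is some $\vt_j$ or $e_j$. The
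intermediate elements are root vectors for tails of $\bi$, so they lie in $\ff$. By
Theorem~\ref{A}(i), $\iota$ sends this root vector to
$\TT_{i_1}^{-1}\cdots\TT_{i_s}^{-1}\iota(e)\in\cR$.

\emph{Monomials.} We show that $\iota(\vt_{\bi,\ba})\in\cR$ by induction on height. The
monomial $\vt_{\bi,\ba}$ is an integral power of $v$ times a $\odot$-product of root vectors.
Let $P$ be the same expression in their images under $\iota$. Then
$P\in\cR\cap\hUi\subseteq\Lambda$ and $\pi(P)=\vt_{\bi,\ba}$. So $P-\iota(\vt_{\bi,\ba})$ is
an $\cA$-combination of elements $M_{\alpha,\vt_{\bi,\bc}}$ with $0\ne\alpha\in\N^\I$, for
which $\vt_{\bi,\bc}$ has smaller height. These lie in $\cR$ by induction and
\eqref{eq:diamond}. Hence $\iota(\vt_{\bi,\ba})\in\cR$, and $\cR=\Lambda$.
\end{proof}

\subsection{The basis and its symmetries}

\begin{proof}[Proof of Theorem~\ref{B}]
For $b\in\bC$, the element $\ov{\iota(b)}-\iota(b)$ lies in $\Lambda\cap\ker\pi$ and has
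weight $|b|$. Applying $\K_\alpha\diamond$ gives
\[
\ov{M_{\alpha,b}}\in M_{\alpha,b}+\sum_{(\alpha,b)\prec(\beta,b')}\cA\,M_{\beta,b'} .
\]
Each pair has only finitely many successors. Lusztig's lemma \cite[24.2.1]{Lus93} therefore
provides bar-invariant elements $C_{\alpha,b}$ of the required form. By unitriangularity they
form a $\Z[v^{-1}]$-basis of $\cL$, and those with $\alpha\in\N^\I$ form a basis of $\hUi$.

Expanding in this basis shows that $0$ is the only bar-invariant element of $v^{-1}\cL$. Thus
\begin{equation}\label{eq:unique}
C_{\alpha,b}\ \text{ is the only bar-invariant element of }\ M_{\alpha,b}+v^{-1}\cL .
\end{equation}
This gives uniqueness, and also $C_{\alpha,b}=\K_\alpha\diamond C_{0,b}$. It shows that the
basis depends only on $\cL$ and $\cB$, so a dual PBW basis may replace $\bC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{eq:unique}, a linear map which commutes with the bar involution, preserves $\cL$
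and permutes $\cB$ also permutes the $C_{\alpha,b}$, in the same way. This applies to $\TT_i$
by Lemma~\ref{lem:S} and Proposition~\ref{prop:lattice}.

The maps $\sigma^\imath$ and $\tau$ commute with the bar involution, and both turn the
operator $\K_\alpha\diamond$ into $\K_{\tau\alpha}\diamond$. Apply $\sigma^\imath$ to
\eqref{eq:R} and compare with \eqref{eq:L}. Induction on height gives
$\sigma^\imath\iota=\iota\sigma$. Applying $\tau$ to \eqref{eq:R} gives $\tau\iota=\iota\tau$
in the same way. Hence $\sigma^\imath M_{\alpha,b}=M_{\tau\alpha,\sigma b}$ and
$\tau M_{\alpha,b}=M_{\tau\alpha,\tau b}$, and the same principle applies.
\end{proof}

\section{Double canonical bases}\label{sec:double}

\subsection{The diagonal case}
Consider the diagram $\I\sqcup\I^\diamond$, with $\tau$ exchanging the two copies. Its
iquantum group is identified with $\tU$ by
\[
B_i=E_i,\qquad B_{i^\diamond}=F_i,\qquad \K_i=K_i',\qquad \K_{i^\diamond}=K_i ;
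\]
see \cite{LW22}. In this section $\diamond$, $\iota$ and $\cL$ refer to the doubled diagram.
The domain of $\iota$ is $\ff\otimes\ff$, with basis $\bC\otimes\bC$. We write
$x^\pm\in\U^\pm$ for the two copies of $x\in\ff$.

Let $\cH^+=\hU/\langle K_i'\rangle$ and $\cH^-=\hU/\langle K_i\rangle$. The bar involution
and $\diamond$ descend to these quotients. The projections onto $\cH^\pm$ have linear
sections $s_\pm$, with images $\sum_{\mu\in\N^\I}K_\mu\U^-\U^+$ and
$\sum_{\mu\in\N^\I}K'_\mu\U^+\U^-$ respectively. The section $s_+$ commutes with
$K_\mu\diamond$, and $s_-$ commutes with $K'_\mu\diamond$.

\begin{lemma}\label{lem:section}
For $x,y\in\ff$, we have $s_+(x^+y^-)=\iota(x\otimes y)=s_-(y^-x^+)$, where the products are
taken in $\cH^+$ and $\cH^-$ respectively.
\end{lemma}

\begin{proof}
For suitable scalars $\xi$ and $\xi'$, formula \eqref{eq:R} reads
\begin{align*}
\iota(x\otimes y)E_j&=\iota(x\vt_j\otimes y)+\xi\,K_j\,\iota(x\otimes D_j^Ry),\\
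\iota(x\otimes y)F_j&=\iota(x\otimes y\vt_j)+\xi'K_j'\,\iota(D_j^Rx\otimes y).
\end{align*}
Thus $\iota(x\otimes1)=x^+$ and $\iota(1\otimes y)=y^-$. By the first line and induction on
$x$, the element $\iota(x\otimes y)$ lies in the image of $s_+$. By the second line and
induction on $y$, it maps to $x^+y^-$ in $\cH^+$. The other equality is symmetric.
\end{proof}

\subsection{Comparison with the bases of Berenstein and Greenstein}
For $b,c\in\bC$, Berenstein and Greenstein \cite[Theorems 1.3 and 1.5]{BG17a} construct
bar-invariant elements $c^-\circ b^+\in\cH^+$ and $c^-\bullet b^+\in\hU$ such that
\begin{align}
c^-\circ b^+&\in c^-b^++\sum v\Z[v]\;K_\mu\diamond(c_1^-b_1^+),\label{eq:BG1}\\
c^-\bullet b^+&\in s_+(c^-\circ b^+)
+\sum v^{-1}\Z[v^{-1}]\;(K_\mu K'_\nu)\diamond s_+(c_1^-\circ b_1^+).\label{eq:BG2}
\end{align}
The sums run over certain $\mu,\nu\in\N^\I$ and $b_1,c_1\in\bC$. The elements
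$(K_\mu K'_\nu)\diamond(c^-\bullet b^+)$ form their positive double canonical basis. The
negative one is formed from elements $b^+\bullet c^-$, defined in the same way with $+$ and
$-$, and $K$ and $K'$, exchanged.

\begin{proof}[Proof of Theorem~\ref{D}]
Apply the bar involution to \eqref{eq:BG1}. It fixes the left side, reverses the products,
and inverts $v$. So in $\cH^+$ we have
\[
c^-\circ b^+\in b^+c^-+\sum v^{-1}\Z[v^{-1}]\;K_\mu\diamond(b_1^+c_1^-).
\]
By Lemma~\ref{lem:section}, $s_+(c^-\circ b^+)\in\iota(b\otimes c)+v^{-1}\cL$. By
\eqref{eq:BG2}, $c^-\bullet b^+$ lies in the same coset. Hence
$c^-\bullet b^+=C_{0,\,b\otimes c}$ by \eqref{eq:unique}. The same argument with $s_-$ gives
$b^+\bullet c^-=C_{0,\,b\otimes c}$.

It remains to identify the symmetries of Theorem~\ref{C}. On generators,
$\sigma^\imath=\sigma$ and $\tau=\omega$. For $k\ne i$, Theorem~\ref{A}(i) shows that
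$\TT_i^{-1}$ and $T_i^{-1}$ agree on $E_k$ and $F_k$. By Lemma~\ref{lem:S} they agree on
$\tU^0$, and
\[
\TT_i^{-1}(E_i)=v_i^{-1}K_i^{-1}F_i=T_i^{-1}(E_i),\qquad
\TT_i^{-1}(F_i)=v_i^{-1}(K_i')^{-1}E_i=T_i^{-1}(F_i).
\]
So $\TT_i=T_i$, and the last assertion of Theorem~\ref{D} follows from Theorem~\ref{C}.
\end{proof}

\end{document}
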